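\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{Lcon}[Lthm]{Conjecture}
\newtheorem{Lcor}[Lthm]{Corollary}
\newtheorem{Lprop}[Lthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbf P}}
\def\Oc{{\mathcal O}}
\def\Ac{{\mathcal A}}
\def\Hb{{\mathbf H}}
\def\CH{{\mathrm{CH}}}
\def\RCH{{R\mathrm{CH}}}
\def\Alb{{\mathrm{Alb}}}
\def\sgn{{\mathrm{sgn}}}
\def\dlog{\operatorname{dlog}}
\def\dra{\dashrightarrow}

\title{Bloch's conjecture and Chow constant fibrations}
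\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Holomorphic forms are expected to govern 0-cycles, both on a single variety and along a map from one variety to another. The main result of this paper is that the second expectation follows from the first. We also prove a conjecture of Burke on the special fibers of Chow trivial fibrations.

Let
\[
f\colon X\dra X'
\]
be a fibration of smooth complex projective varieties, i.e.\ a dominant rational map with irreducible general fiber. Following DeVleming and Stapleton \cite{DS}, we call $f$ \textbf{Chow constant} if $f_*$ is an isomorphism on $\CH_0$, and \textbf{cohomologically constant} if $f^*$ is an isomorphism on $H^{p,0}$ for every $p$. They show that the first property implies the second, and that $X$ has a maximal fibration of each kind. When $X'$ is a point, the converse implication is a well-known conjecture.

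\begin{Lcon}[Bloch's conjecture]\label{Bloch}
If $X$ is smooth and projective and $H^{p,0}(X)=0$ for all $p>0$, then $\CH_0(X)=\ZZ$.
\end{Lcon}

Write $\CH_0(X)_\QQ=\CH_0(X)\otimes\QQ$. A subspace is \textbf{supported in dimension $m$} if it lies in the image of $\CH_0(D)_\QQ$ for a closed subset $D\subset X$ of dimension at most $m$. For $m<0$ this means that it is zero.

\begin{Lthm}\label{Equiv}
The following statements, each taken in all dimensions, are equivalent.
\begin{enumerate}
\item Conjecture~\ref{Bloch} holds.
\item A dominant rational map of smooth projective varieties which induces an isomorphism on every $H^{p,0}$ induces an isomorphism on $\CH_0\otimes\QQ$.
\item Every cohomologically constant fibration is Chow constant.
\item The maximal Chow constant and maximal cohomologically constant fibrations of any smooth projective variety agree.
\item There is a function $c(N)\to\infty$ with the following property. If a smooth projective variety $W$ is birational to a double cover of $\PP^N$ and has no holomorphic forms of positive degree, then $\CH_0(W)_\QQ$ is supported in dimension $N-c(N)$.
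\end{enumerate}
\end{Lthm}

That forms obstruct rational equivalence goes back to Mumford \cite{Mum} and Ro\u{\i}tman, and was recast by Bloch and Srinivas \cite{BS}. Bloch, Kas, and Lieberman \cite{BKL} proved Conjecture~\ref{Bloch} for surfaces not of general type, and proofs for all surfaces have been announced by Guletski\u{\i} and in \cite{OAI}. It is open in dimension at least three, and we do not prove it here. Statements like (2) are normally deduced from the Bloch--Beilinson conjectures, or from a version of Bloch's conjecture for arbitrary motives (see \cite{VoiBook}). They have been verified for particular classes, such as symplectic automorphisms of K3 surfaces \cite{VoiK3,Huy,CL}; see also \cite{Via,Hu}. The result closest in spirit to Theorem~\ref{Equiv} is Voisin's comparison of the generalized Hodge and Bloch conjectures for general complete intersections \cite{VoiCI}. We know of no earlier deduction of (2) or (3) from Conjecture~\ref{Bloch}.

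The difficulty is that the kernel of $f_*$ belongs to a motive and not to a variety. We show that after a shift of degrees it is detected by a variety, which plays the role of a suspension of the cone of $f$.

\begin{Lthm}\label{Susp}
Let $f\colon X\dra X'$ be a dominant rational map of smooth projective varieties. For infinitely many $k>0$ there is a smooth projective variety $W$ of dimension $\dim X+k$, birational to a double cover of projective space, such that:
\begin{enumerate}
\item $h^{p+k,0}(W)=h^{p,0}(X)-h^{p,0}(X')$ for all $p>-k$;
\item for any $m\in\ZZ$, if $\CH_0(W)_\QQ$ is supported in dimension $m+k$, then the kernel of $f_*\colon\CH_0(X)_\QQ\to\CH_0(X')_\QQ$ is supported in dimension $m$.
\end{enumerate}
\end{Lthm}

The construction applies to several other conjectures. One is the generalized Bloch conjecture.

\begin{Lcon}[{see \cite[Conj.~1.11]{VoiBook}}]\label{GenBloch}
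If $H^{p,0}(X)=0$ for all $p>m$, then $\CH_0(X)_\QQ$ is supported in dimension $m$.
\end{Lcon}

\begin{Lcor}\label{Cons}
Let $X$ be a smooth projective variety of dimension $n\ge1$.
\begin{enumerate}
\item Assume Conjecture~\ref{GenBloch} for varieties birational to double covers of projective spaces. Then it holds for $X$. More generally, let $m\ge0$, and let $f\colon X\dra X'$ be dominant with $f^*$ bijective on $p$-forms for $p>m$. Then the kernel of $f_*$ in $\CH_0(X)_\QQ$ is supported in dimension $m$.
\item Assume Conjecture~\ref{Bloch}, and let $g$ be an automorphism of $X$ of finite order. A polynomial in $\QQ[T]$ which annihilates $g$ on $\bigoplus_{p\ge0}H^{p,0}(X)$ also annihilates $g$ on $\CH_0(X)_\QQ$.
\item Conjecture~\ref{Bloch} implies Voisin's conjecture on self-products \cite{VoiSelf}: if $H^{p,0}(X)=0$ for $0<p<n$ and $N>h^{n,0}(X)$, then any 0-cycles $z_1,\dots,z_N$ of degree zero satisfy
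\[
\sum_{\gamma\in S_N}\sgn(\gamma)^{n+1}\,z_{\gamma(1)}\times\dots\times z_{\gamma(N)}=0\in\CH_0(X^N)_\QQ.
\]
\end{enumerate}
\end{Lcor}

A fibration is \textbf{Chow trivial} if its general fiber has $\CH_0=\ZZ$. Burke \cite{Bur} studies the special fibers of such maps through the complex
\[
\RCH_0(V)=\big(\cdots\to\CH_0(V_1)\to\CH_0(V_0)\big)
\]
attached to a hyperresolution $V_\bullet\to V$. He proved the next statement when the general fiber is rationally connected and conjectured it in general \cite[Conj.~G]{Bur}, noting that it was open even for smooth $X$ and $Y$. We deduce the general case from his.

\begin{Lthm}\label{Rigid}
Let $f\colon Y\to X$ be a dominant projective morphism of quasiprojective varieties of klt type whose general fiber has $\CH_0=\ZZ$. For every closed subset $Z\subset X$, the pushforward
\[
\RCH_0(f^{-1}(Z))_\QQ\to\RCH_0(Z)_\QQ
\]
is a quasi-isomorphism.
\end{Lthm}

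In \cite[Prop.~D]{DS}, statement (3) of Theorem~\ref{Equiv} is derived from Conjecture~\ref{GenBloch}. The argument identifies the dimension of the base of the maximal Chow constant fibration with the least dimension in which $\CH_0$ is supported. That identification fails in general, so Theorem~\ref{Equiv} also repairs this implication. Recall from \cite{DS} that \textbf{Voisin's foliation} is the common kernel of all holomorphic forms of positive degree.

\begin{Lprop}\label{Example}
There is a smooth projective threefold $X$ with $h^{1,0}=h^{3,0}=0$ and $h^{2,0}=1$ such that $\CH_0(X)_\QQ$ is supported on a surface, but every Chow constant or cohomologically constant fibration of $X$ is birational. Voisin's foliation on $X$ has rank one and is not algebraically integrable.
\end{Lprop}

The variety $W$ in Theorem~\ref{Susp} is built from twisted products $(P\times Y)/G$, as in the examples of \cite{BKL,DS}. Here $P$ is a Galois closure, and $Y$ is a very general member of a maximally degenerating family whose forms make up one prescribed representation of $G$. The main point is to recover 0-cycles on $P$ from 0-cycles on $P\times Y$. The principle that multiplying by a very general variety loses no information appears in work of Gabber \cite[Appendix]{CT} and of Rosenschon and Saito \cite{RS}. We implement it with a variant of Merkurjev's pairing \cite{Mer}, which Schreieder \cite{Sch} has also combined with degenerations.

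In \S\ref{sec:log} we pair 0-cycles with logarithmic forms. In \S\ref{sec:moore} we construct the varieties $Y$. In \S\ref{sec:susp} we prove Theorem~\ref{Susp}, and in \S\ref{sec:bloch} we prove Theorem~\ref{Equiv} and Corollary~\ref{Cons}. The last two sections are independent of the others: \S\ref{sec:rigid} proves Theorem~\ref{Rigid} and \S\ref{sec:foliation} proves Proposition~\ref{Example}.

Varieties are irreducible, and complex unless another field is named. Unless stated otherwise, $\ker f_*$ is taken with rational coefficients. We use two standard facts freely. First, correspondences between smooth projective varieties preserve the property of being supported in dimension $m$. Second, if a finite group $H$ acts on a smooth projective variety $P$, then pullback identifies $H^{p,0}$ and $\CH_0\otimes\QQ$ of a smooth projective model of $P/H$ with $H^{p,0}(P)^H$ and $\CH_0(P)_\QQ^H$.

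\section{Logarithmic forms and 0-cycles}\label{sec:log}

In this section we set up the pairing that will let us cancel a factor from a product. All fields are finitely generated over $\CC$, and all valuations are divisorial over $\CC$.

\begin{definition}
For a field $F$, let $\Lambda^j(F)\subset\Omega^j_{F/\CC}$ be the $\QQ$-span of the forms $\dlog u_1\wedge\dots\wedge\dlog u_j$ with $u_i\in F^*$, and let $\Lambda^0(F)=\QQ$. We call these forms \textbf{logarithmic}.
\end{definition}

The surjection $K^M_j(F)\otimes\QQ\to\Lambda^j(F)$ carries restriction, norm, product, and residue in Milnor K-theory to pullback, trace, wedge product, and Poincar\'e residue. Its kernel is therefore stable under these operations, and $\Lambda^*$ is a cycle module in the sense of Rost \cite{Ros}. (Compare Mikami's tropical K-groups \cite{Mik}.) Taking traces shows that a form which becomes logarithmic over a finite extension is logarithmic. An \textbf{iterated residue} on $\Lambda^j(F)$ is a composite $\Lambda^j(F)\to\QQ$ of $j$ residue maps.

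\begin{lemma}\label{detect}
If $F$ has transcendence degree $j$, then every nonzero $\sigma\in\Lambda^j(F)$ has a nonzero iterated residue.
\end{lemma}

\begin{proof}
Choose a smooth projective model of $F$ and a simple normal crossing divisor $\Delta$ containing the zeros and poles of the functions that appear in $\sigma$. Let $U$ be the complement of $\Delta$. By \cite{Del}, the space $H^0(\Omega^j(\log\Delta))$ injects into $H^j(U,\CC)$, with image the step $\mathsf F^j$ of the Hodge filtration. The class of $\sigma$ is $(2\pi i)^j$ times a rational class, so it lies in $\mathsf F^j\cap\overline{\mathsf F^j}$. If the residues of $\sigma$ at all zero-dimensional strata of $\Delta$ vanish, the class also has weight at most $2j-1$. These conditions force it to be zero.
\end{proof}

Fix a smooth projective variety $P$. For a field $E$ put
\[
\Ac^j(E)=\operatorname{coker}\Big(\bigoplus_{\Gamma}\Lambda^{j+1}(E(\Gamma))\xrightarrow{\ \partial\ }\bigoplus_{x}\Lambda^j(E(x))\Big),
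\]
where $\Gamma$ and $x$ run over the curves and the closed points of $P_E$. Thus $\Ac^0(E)=\CH_0(P_E)_\QQ$. By \cite[Thm.~7.3]{Ros}, $\Ac^*$ is again a cycle module, so it has norms $N_{E'/E}$ and residues $\partial_v$. A point $x\in P(E)$ and a form $\tau\in\Lambda^j(E)$ define a class $[x]\cdot\tau\in\Ac^j(E)$. By the definition of the residue,
\begin{equation}\label{res}
\partial_v([x]\cdot\tau)=[\bar x]\cdot\partial_v\tau,
\end{equation}
where $\bar x\in P(\kappa(v))$ is the specialization of $x$.

\begin{definition}
An element of $\Ac^j(E)$ has \textbf{level at most $m$} if it is a sum of terms $N_{E'/E}([x]\cdot\tau)$, where $E'/E$ is finite and both $x$ and $\tau$ come from a subfield $F\subset E'$ of transcendence degree at most $m+j$ over $\CC$.
\end{definition}

\begin{lemma}\label{level}
Residues preserve the property of having level at most $m$. An element of $\CH_0(P_E)_\QQ$ of level at most $m$ is supported on $D_E$, for a closed subset $D\subset P$ of dimension at most $m$.
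\end{lemma}

\begin{proof}
For a valuation $v$ of $E$, the cycle module axioms and \eqref{res} give
\[
\partial_vN_{E'/E}([x]\cdot\tau)=\sum_{v'|v}N_{\kappa(v')/\kappa(v)}([\bar x]\cdot\partial_{v'}\tau).
\]
If $v'$ is trivial on $F$, then $\partial_{v'}\tau=0$. Otherwise the residue field of $v'|_F$ has smaller transcendence degree than $F$, and both $\bar x$ and $\partial_{v'}\tau$ come from that residue field. This proves the first claim. For the second, the closure of the image of $x\colon\operatorname{Spec}F\to P$ has dimension at most $m$.
\end{proof}

Now let $Y$ be a smooth projective variety over a field $K$. We call $\sigma\in\Lambda^j(K(Y))$ \textbf{regular} if it is a global section of $\Omega^j_{Y/\CC}$. In that case it has a pullback $\sigma(y)\in\Omega^j_{F/\CC}$ along every point $y\in Y(F)$.

\begin{lemma}\label{pairing}
If $\sigma\in\Lambda^j(K(Y))$ is regular, then each $\sigma(y)$ is logarithmic. For every field $E\supset K$ there is a linear map
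\[
\langle-,\sigma\rangle\colon\CH_0(P_E\times_E Y_E)_\QQ\to\Ac^j(E)
\]
sending a closed point $(x,y)$ with residue field $E'$ to $N_{E'/E}([x]\cdot\sigma(y))$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_c$ be regular parameters in the local ring of $Y$ at the image of $y$. The restriction of $\sigma$ to $\{u_1=0\}$ is regular. It is also logarithmic, because it is the residue of $\dlog u_1\wedge\sigma$. Repeating this $c$ times shows that $\sigma(y)$ is logarithmic.

Let $\Gamma$ be the normalization of a curve in $P_E\times_EY_E$, and let $\phi\in E(\Gamma)^*$. The pullback $\sigma_\Gamma$ is logarithmic and regular on $\Gamma$. At a closed point $q\in\Gamma$ we therefore have
\[
\partial_q(\dlog\phi\wedge\sigma_\Gamma)=\operatorname{ord}_q(\phi)\,\sigma_\Gamma(q).
\]
So $\langle\operatorname{div}\phi,\sigma\rangle$ is the pushforward of $\partial(\dlog\phi\wedge\sigma_\Gamma)$ along $\Gamma\to P_E$. Proper pushforward commutes with $\partial$ by \cite[Prop.~4.6]{Ros}, so this vanishes in $\Ac^j(E)$.
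\end{proof}

\section{Moore covers}\label{sec:moore}

In this section we construct varieties whose holomorphic forms lie in one degree and make up a prescribed representation. They are analogous to Moore spaces in topology. In this section and the next, $K=\CC(t)$.

\begin{definition}
Let $G$ be a finite group and $\rho$ a representation of $G$ over $\QQ$. Let $B$ be a product of projective spaces with a $G$-action, of dimension $k\ge1$. A \textbf{Moore cover} for $\rho$ with base $B$ is a smooth, projective, geometrically connected $K$-variety $Y$, with commuting actions of $G$ and of an involution $\iota\ne1$, such that:
\begin{enumerate}
\item $Y/\iota$ is $G$-equivariantly birational to $B_K$;
\item $H^0(Y,\Omega^p_{Y/K})=0$ for $0<p<k$;
\item there is a $G$-isomorphism $\rho\otimes_\QQ K\cong H^0(Y,\Omega^k_{Y/K})$ such that
\[
\sigma_\eta:=\dlog t\wedge\eta\in H^0(Y,\Omega^{k+1}_{Y/\CC})
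\]
is logarithmic for every $\eta\in\rho$.
\end{enumerate}
\end{definition}

As $B$ has no $k$-forms, $\iota$ acts on $\rho$ by $-1$. Condition (3) is modeled on the toric symbols of Doran and Kerr \cite{DK}.

\begin{lemma}\label{datum}
Let $L$ be a $G$-linearized ample line bundle on $B$ with $H^0(\omega_B\otimes L)=\rho\otimes\CC$. Let $F_0,F_1$ be nonzero invariant sections of $L^2$ such that:
\begin{enumerate}
\item the divisor of $F_1$ is reduced with simple normal crossings;
\item for each $\xi\in\rho$, the $k$-form $\xi/\sqrt{F_0}$ is logarithmic over a finite extension of $\CC(B)$.
\end{enumerate}
Then an equivariant resolution $Y$ of the double cover $z^2=F_0+tF_1$ of $B_K$ is a Moore cover for $\rho$.
\end{lemma}

\begin{proof}
The double cover $z^2=F_1$ has toric singularities, which are rational. Rational singularities deform \cite{Elk}, so the generic member $z^2=F_0+tF_1$ of the pencil has rational singularities too. Hence
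\[
H^p(Y,\Oc_Y)=H^p(B,\Oc_B\oplus L^{-1})\otimes K.
\]
This shows that $Y$ is geometrically connected and, by Kodaira vanishing and Hodge symmetry, that it has no $p$-forms for $0<p<k$. Its $k$-forms are the $K$-span of the forms $\xi/z$ with $\xi\in\rho$.

Trivialize $L$ at the generic point, and put $u=\sqrt{F_0}$ and $w=(z+u)/(z-u)$. Modulo differentials of functions on $B$, we have $2z\,dz\equiv F_1\,dt$ and
\[
\dlog w\equiv\frac{-2u\,dz}{z^2-u^2}\equiv-\frac uz\,\dlog t.
\]
Since $\xi/u$ has top degree on $B$, it follows that
\[
\dlog t\wedge\frac{\xi}{z}=-\dlog w\wedge\frac{\xi}{u}.
\]
The right side is logarithmic over a finite extension of $K(Y)$, so the left side is logarithmic.
\end{proof}

In the next two examples $B$ is the projective space of a representation of $G$ with determinant $\pm1$. We take $L=\Oc(1)\otimes\omega_B^{-1}$, so that $L^2=\Oc(2k+4)$ with its natural linearization. Then $H^0(\omega_B\otimes L)$ consists of the forms $\ell\,\Omega$, where $\ell$ is linear and $\Omega$ is the Euler form, and $G$ acts on it as it does on linear forms.

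\begin{example}[Standard representations]\label{exA}
Let $G$ act on a set with $d\ge3$ elements, and let $\rho$ be the kernel of the sum map $\QQ^d\to\QQ$. Take
\[
B=\{y_1+\dots+y_d=0\}\subset\PP^{d-1},\qquad F_0=(y_1\cdots y_d)^2,
\]
and let $F_1$ be a general member of the pencil spanned by $F_0$ and $\sum y_i^{2d}$.

By Bertini's theorem, $F_1$ defines a smooth divisor away from the base locus. At a base point, some $y_i$ vanishes and $F_0$ vanishes to second order. The differential of $\sum y_i^{2d}$ on $B$ is nonzero there, since otherwise all the $y_i^{2d-1}$ would be equal, and hence zero. So the divisor is smooth.

The forms $y_j\Omega$ span a copy of $\rho$ over $\QQ$. The $y_i$ with $i\ne j$ are homogeneous coordinates on $B$, so for any $l\ne j$,
\[
\frac{y_j\Omega}{y_1\cdots y_d}=\pm\bigwedge_{i\ne j,l}\dlog(y_i/y_l).
\]
Thus $\rho$ has a Moore cover with base $\PP^{d-2}$.
\end{example}

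\begin{example}[Signed permutation representations]\label{exB}
Let $G$ act on $\rho=\QQ^e$ by signed permutations, with $e\ge2$. Take
\[
B=\PP^{e-1},\qquad F_0=(x_1\cdots x_e)^2\sum x_i^2,\qquad F_1=\sum x_i^{2e+2}.
\]
The forms $x_j\Omega$ span a copy of $\rho$. In the chart $x_j=1$ put $s^2=1+\sum_{i\ne j}x_i^2$, and choose $l\ne j$. The function $(s^2-1)/x_l^2$ depends only on the ratios $x_i/x_l$ with $i\ne j,l$. Therefore
\[
\frac{x_j\Omega}{\sqrt{F_0}}=\pm\frac1s\bigwedge_{i\ne j}\dlog x_i=\pm\frac12\,\dlog\frac{s-1}{s+1}\wedge\bigwedge_{i\ne j,l}\dlog(x_i/x_l).
\]
Thus $\rho$ has a Moore cover with base $\PP^{e-1}$.
\end{example}

\begin{example}[Products and signs]\label{exC}
The hypotheses of Lemma~\ref{datum} are preserved by taking external products of the data $(B,L,F_0,F_1)$, and this tensors the representations. They are also preserved by twisting the linearization of $L$ by a character $\chi\colon G\to\{\pm1\}$, which replaces $\rho$ by $\rho\otimes\chi$. Finally, the product of $N$ copies of the same data carries an action of the wreath product $G\wr S_N$. So, for $\rho$ as in Example~\ref{exA}, both $\rho^{\otimes N}$ and $\rho^{\otimes N}\otimes\sgn$ have Moore covers as representations of $G\wr S_N$.
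\end{example}

\section{Suspensions of dominant maps}\label{sec:susp}

In this section we prove Theorem~\ref{Susp} by applying the following proposition twice.

\begin{proposition}\label{twist}
Let a finite group $G$ act faithfully on a smooth projective variety $P$. Let $a\in\QQ[G]$ be an idempotent, and suppose that $\rho=\QQ[G]a$ has a Moore cover $Y$ with base $B$ of dimension $k$. Then there is a rational map $\phi\colon W\dra Z$ of degree two between smooth projective varieties, with $Z$ birational to $(P\times B)/G$, such that:
\begin{enumerate}
\item $h^{p+k,0}(W)-h^{p+k,0}(Z)=\dim aH^{p,0}(P)$ for all $p\in\ZZ$;
\item for any $m\in\ZZ$, if $\ker\phi_*$ is supported in dimension $m+k$, then $a\CH_0(P)_\QQ$ is supported in dimension $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a countable algebraically closed field $k_0\subset\CC$ such that $P$ and $B$ are defined over $k_0$ and $Y$ is defined over $k_0(t)$, together with all actions and maps. Let $t_0\in\CC$ be transcendental over $k_0$, and let $Y_{t_0}$ be the corresponding complex variety. We take $\phi$ to be a smooth projective model of
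\[
(P\times Y_{t_0})/G\dra(P\times B)/G.
\]
It has degree two because $G\times\langle\iota\rangle$ acts faithfully on $P\times Y_{t_0}$.

By the K\"unneth formula, the $\iota$-anti-invariant $(p+k)$-forms on $P\times Y_{t_0}$ are $H^{p,0}(P)\otimes\rho$. Representations over $\QQ$ are self-dual, so the $G$-invariants of this space are $\operatorname{Hom}_G(\rho,H^{p,0}(P))=aH^{p,0}(P)$. This proves (1).

Now assume that $\ker\phi_*$ is supported in dimension $m+k$. Then the same is true of the image of
\[
\pi=(1-\iota_*)\sum_{g\in G}g_*
\]
on $\CH_0(P\times Y_{t_0})_\QQ$. There is a field isomorphism $\CC\cong\overline K$ which fixes $k_0$ and sends $t_0$ to $t$. So, with $V=P_K\times_KY$, the image of $\pi$ on $\CH_0(V_{\overline K})_\QQ$ is supported on a closed subset $D'$ of dimension at most $m+k$. After adding its Galois conjugates, we may assume that $D'$ is defined over $K$.

Let $E=K(V)$, and let $(x,y)\in V(E)$ be the generic point. The argument of Bloch and Srinivas shows that $\pi[(x,y)]$ is supported on $D'_E$. Indeed, $V$, $D'$, and the actions are defined over a field $K_0\subset K$ which is finitely generated over $\QQ$. Embed $K_0(V)$ in $\overline K$ over $K_0$. The class $\pi[(x,y)]$ vanishes on $V\setminus D'$ over $\overline K$. Field extensions are injective on rational Chow groups, so it vanishes over $K_0(V)$, and hence over $E$.

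Next we pair with $\sigma_\eta$ for $\eta\in\rho$, using Lemma~\ref{pairing}. Since $\iota^*\eta=-\eta$,
\begin{equation}\label{paired}
\big\langle\pi[(x,y)],\sigma_\eta\big\rangle=2\sum_{g\in G}[gx]\cdot\sigma_{g^*\eta}\in\Ac^{k+1}(E).
\end{equation}
A closed point $(x',y')$ of $D'_E$ lies over a point of $D'$. The residue field of that point has transcendence degree at most $m+k$ over $K$, hence at most $m+k+1$ over $\CC$, and both $x'$ and $\sigma_\eta(y')$ come from it. So the class \eqref{paired} has level at most $m$.

Let $\kappa=\CC(P)$, so that $E$ is the fraction field of $\kappa\otimes_\CC K(Y)$. An iterated residue $\lambda$ on $\Lambda^{k+1}(K(Y))$ is given by a flag of $k+1$ valuations. By base change it extends to a flag of valuations on $E$ which are trivial on $\kappa$ and have final residue field $\kappa$. Apply these residues to \eqref{paired}. By \eqref{res} and Lemma~\ref{level}, the class
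\begin{equation}\label{coeff}
\sum_{g\in G}\lambda(\sigma_{g^*\eta})\,[gx]\in\CH_0(P_\kappa)_\QQ
\end{equation}
has level at most $m$.

The map $\eta\mapsto\sigma_\eta$ is injective, so by Lemma~\ref{detect} the functionals $\eta\mapsto\lambda(\sigma_\eta)$ span the dual of $\rho$. The functions $g\mapsto\lambda(\sigma_{g^*\eta})$ therefore span the matrix coefficients of $\rho$. It follows that the elements $\sum_g\lambda(\sigma_{g^*\eta})g$ span the sum of those simple factors of $\QQ[G]$ which act nontrivially on $\rho$. This sum contains $a$. So $a[x]$ is a linear combination of classes \eqref{coeff}, and by Lemma~\ref{level} it is supported on $D_\kappa$ for some $D\subset P$ of dimension at most $m$.

Spreading out, $a[x_0]$ is supported on $D$ for all closed points $x_0$ in a dense open subset of $P$. These points generate $\CH_0(P)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Susp}]
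We begin with an observation. Let $H\subset H'$ be subgroups of a finite group $G$ acting on $P$. Write $e_H,e_{H'}\in\QQ[G]$ for their averaging idempotents, and put $a=e_H-e_{H'}$. Then
\[
\QQ[G]a\cong\ker\big(\QQ[G/H]\to\QQ[G/H']\big).
\]
For a smooth projective model $\psi$ of $P/H\to P/H'$, pullback to $P$ identifies $\ker\psi_*$ with $a\CH_0(P)_\QQ$, and it identifies the cokernel of $\psi^*$ on $p$-forms with $aH^{p,0}(P)$.

Choose a transcendence basis of $\CC(X)$ over $\CC(X')$. This replaces $X'$ by some $X'\times\PP^r$, which changes neither its forms nor $\ker f_*$. So we may assume that $f$ is generically finite, of degree $d$. If $d=1$ we take $W$ to be a smooth quadric. Assume that $d\ge2$.

First we replace $f$ by a map $\phi_1\colon W_1\dra Z_1$ of degree two. If $d=2$, let $\phi_1=f$. If $d\ge3$, let $P$ be a smooth projective equivariant model of the Galois closure of $\CC(X)/\CC(X')$. Let $G=H'$ be the Galois group and $H$ the subgroup fixing $\CC(X)$. Then $\QQ[G]a$ is a standard representation, and we let $\phi_1$ be the map given by Example~\ref{exA} and Proposition~\ref{twist}. Put $k_1=d-2$. In both cases $\dim W_1=\dim X+k_1$ and
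\[
h^{p+k_1,0}(W_1)-h^{p+k_1,0}(Z_1)=h^{p,0}(X)-h^{p,0}(X')\qquad(p\in\ZZ).
\]
Moreover, if $\ker\phi_{1*}$ is supported in dimension $m+k_1$, then $\ker f_*$ is supported in dimension $m$.

Next we make the target rational. Choose a generically finite map $Z_1\dra\PP^N$ of degree $e\ge2$, where $N=\dim Z_1$. The degree can be arbitrarily large. Now let $P$ be a smooth projective equivariant model of the Galois closure of $\CC(W_1)/\CC(\PP^N)$, with group $G$. Let $H\subset H'$ be the subgroups fixing $\CC(W_1)$ and $\CC(Z_1)$. Since $[H':H]=2$, the representation $\QQ[G]a$ is a signed permutation representation of rank $e$. Example~\ref{exB} and Proposition~\ref{twist} give a map $\phi\colon W\dra Z$ of degree two.

Here $Z$ is birational to $(P\times\PP^{e-1})/G$. This is generically the projectivization of a vector bundle on the rational variety $P/G$, so $Z$ is rational. Thus $W$ is birational to a double cover of projective space. Put $k=k_1+e-1$. Both assertions follow by combining Proposition~\ref{twist} for $\phi$ with the properties of $\phi_1$.
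\end{proof}

\section{Consequences for Bloch's conjecture}\label{sec:bloch}

In this section we deduce Theorem~\ref{Equiv} and Corollary~\ref{Cons}.

\begin{proof}[Proof of Theorem~\ref{Equiv}]
$(1)\implies(5)$: Take $c(N)=N$.

$(5)\implies(2)$: Let $f\colon X\dra X'$ induce isomorphisms on forms, and let $n=\dim X$. Apply Theorem~\ref{Susp} with $k$ so large that $c(n+k)\ge n+1$. Then $W$ has no forms of positive degree, so $\CH_0(W)_\QQ$ is supported in dimension $k-1$. Taking $m=-1$ gives $\ker f_*=0$. The map $f_*$ is always surjective.

$(2)\implies(3)$: Let $f$ be a cohomologically constant fibration. By (2), the kernel of $f_*$ on integral 0-cycles is torsion. The map $\Alb(X)\to\Alb(X')$ is an isogeny, because $f^*$ is bijective on 1-forms. A general fiber of $f$ is irreducible and has finite image in $\Alb(X)$, so it is contracted. Thus the Albanese map of $X$ factors through $X'$, and the isogeny is an isomorphism. By Ro\u{\i}tman's theorem \cite{Roi}, the torsion of $\CH_0(X)$ injects into $\Alb(X)$. So $f_*$ is injective.

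$(3)\implies(1)$: Apply (3) to the map from $X$ to a point.

$(3)\iff(4)$: By \cite[Thm.~A]{DS}, a fibration has either of the two properties exactly when the corresponding maximal fibration factors through it. Chow constant fibrations are always cohomologically constant, so the equivalence follows.
\end{proof}

\begin{lemma}\label{idem}
Assume Conjecture~\ref{Bloch}. In the setting of Proposition~\ref{twist}, if $aH^{p,0}(P)=0$ for all $p$, then $a\CH_0(P)_\QQ=0$.
\end{lemma}

\begin{proof}
The map $\phi$ induces isomorphisms on forms, so $\ker\phi_*=0$ by Theorem~\ref{Equiv}. Now use Proposition~\ref{twist}(2) with $m=-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cons}]
(1) The variety $W$ attached to $f$ by Theorem~\ref{Susp} has no forms of degree greater than $m+k$. By assumption $\CH_0(W)_\QQ$ is supported in dimension $m+k$, so $\ker f_*$ is supported in dimension $m$. When $X'$ is a point, this gives Conjecture~\ref{GenBloch} for $X$.

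(2) Let $\Phi_r$ be the $r$-th cyclotomic polynomial. We must show that if $\ker\Phi_r(g)$ is zero on forms, then it is zero on $\CH_0(X)_\QQ$. Here $r>1$, because $g$ fixes the constants. If $r_0$ is the product of the primes dividing $r$, then $\Phi_r(T)=\Phi_{r_0}(T^{r/r_0})$. After replacing $g$ by a power we may thus assume that $r$ is squarefree. We may also assume that $r$ divides the order of $g$.

If $r=2$, apply Theorem~\ref{Equiv}(2) to a smooth model of $X/\langle g^2\rangle\to X/\langle g\rangle$. Otherwise, the representation $\QQ(\zeta_r)=\bigotimes_{\ell|r}\QQ(\zeta_\ell)$ of $\langle g\rangle$ is a tensor product of standard representations, one for each odd prime $\ell$, and possibly a sign character. It has a Moore cover by Example~\ref{exC}, and Lemma~\ref{idem} applies to the corresponding idempotent.

(3) Choose a finite map $X\to\PP^n$ of degree at least three. Let $P$ be a smooth projective equivariant model of its Galois closure, with group $G$, and let $H$ be the subgroup fixing $\CC(X)$. Put $a_0=e_H-e_G$ and $\rho_0=\QQ[G]a_0$. The group $G\wr S_N$ acts faithfully on $P^N$. Consider the idempotent
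\[
a=a_0^{\otimes N}\cdot\frac1{N!}\sum_{\gamma\in S_N}\sgn(\gamma)^{n+1}\gamma.
\]
It generates the representation $\rho_0^{\otimes N}\otimes\sgn^{n+1}$, which has a Moore cover by Example~\ref{exC}.

The image of $a_0$ on the forms of $P$ is $H^{n,0}(X)$. Permuting $n$-forms contributes the sign $\sgn^n$, so the image of $a$ on the forms of $P^N$ is $\bigwedge^NH^{n,0}(X)=0$. By Lemma~\ref{idem}, $a$ kills $\CH_0(P^N)_\QQ$. On the other hand, $a$ fixes the pullback of the cycle in the statement, since $a_0$ fixes the pullback of each $z_i$. So that cycle vanishes.
\end{proof}

\begin{remark}
The construction raises dimensions, so Bloch's conjecture for surfaces gives no new cases of Theorem~\ref{Equiv}(2) by this route. We also do not know whether Conjecture~\ref{Bloch} implies Conjecture~\ref{GenBloch}, or the version for arbitrary projectors. A positive answer to the following problem would extend Lemma~\ref{idem} to all finite group actions.
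\end{remark}

\begin{problem}
Does some positive multiple of every rational representation of a finite group have a Moore cover?
\end{problem}

\section{Special fibers of Chow trivial fibrations}\label{sec:rigid}

In this section we prove Theorem~\ref{Rigid}. The idea, familiar from Suslin and Voevodsky \cite{SV}, is that with rational coefficients Galois descent produces transfers. These turn invariance under rational curves into invariance under rational equivalence.

For a reduced quasiprojective scheme $V$, write $h_*(V)$ for the homology of $\RCH_0(V)_\QQ$. It is covariant for proper maps. We use the following facts.
\begin{enumerate}
\item[(R1)] We have $h_0(V)=\CH_0(V)_\QQ$, and $h_i(V)=0$ for $i>0$ if $V$ is smooth.
\item[(R2)] If $V'\to V$ is proper and is an isomorphism outside a closed subset $T\subset V$ with preimage $T'$, there is a natural long exact sequence
\[
\cdots\to h_i(T')\to h_i(V')\oplus h_i(T)\to h_i(V)\to h_{i-1}(T')\to\cdots.
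\]
\item[(R3)] The conclusion of Theorem~\ref{Rigid} holds when the general fiber is rationally connected.
\end{enumerate}
The first two are basic properties of the construction by hyperresolutions; see \cite{GN} and \cite[\S2]{Bur}. The third is Burke's theorem, recalled in the introduction of \cite{Bur} as Corollary 10.5 of his earlier paper. (The case of reducible $Z$ follows from the irreducible case by (R2) and induction.)

\begin{lemma}\label{quot}
If a finite group $G$ acts on $V$, then the map $h_*(V)_G\to h_*(V/G)$ from the coinvariants is an isomorphism.
\end{lemma}

\begin{proof}
Suppose first that $V$ is smooth. Then $V/G$ has quotient singularities, so it is of klt type. By (R3) for a resolution, $h_*(V/G)$ is concentrated in degree zero. There the claim is \cite[Ex.~1.7.6]{Ful}.

In general, take an equivariant resolution $V'\to V$ and a $G$-stable $T$ as in (R2), with $T$ and $T'$ of smaller dimension than $V$. The map $V'/G\to V/G$ is an isomorphism outside $T/G$. Taking coinvariants is exact, so the claim follows from (R2), the five lemma, and induction on dimension.
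\end{proof}

Now fix a smooth variety $X$ and a closed subset $Z\subset X$. An \textbf{$X$-variety} is a variety $U$ with a dominant projective morphism to $X$. We write $\Hb(U)=h_*(U_Z)$, where $U_Z$ is the reduced preimage of $Z$. By (R3), birational morphisms of smooth $X$-varieties induce isomorphisms on $\Hb$. So if $U$ is smooth, any rational map $\phi\colon U\dra V$ of $X$-varieties induces a map $\phi_*\colon\Hb(U)\to\Hb(V)$, by resolving $\phi$.

Let $U'\to U$ be a generically Galois morphism of smooth $X$-varieties, whose group $G$ acts on $U'$. Then $U'/G\to U$ is birational, so Lemma~\ref{quot} and (R3) give
\begin{equation}\label{descent}
\Hb(U')_G\cong\Hb(U).
\end{equation}
Passing to a Galois closure shows that every dominant, generically finite morphism of smooth $X$-varieties is surjective on $\Hb$.

\begin{proposition}\label{transfer}
Let $U$ and $Y$ be smooth $X$-varieties. Put $E=\CC(U)$ and $Y_E=Y\times_X\operatorname{Spec}E$. Let $\phi_i\colon U\dra Y$ be rational maps over $X$, viewed as $E$-points of $Y_E$. If $\sum n_i[\phi_i]=0$ in $\CH_0(Y_{\overline E})_\QQ$, then $\sum n_i\phi_{i*}=0$ on $\Hb(U)$.
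\end{proposition}

\begin{proof}
By taking Galois closures of rational functions on curves, we see that rational equivalence on $Y_{\overline E}$ is spanned over $\QQ$ by the cycles
\[
\sum_{g\in G}[\psi(gc_0)]-\sum_{g\in G}[\psi(gc_\infty)].
\]
Here $C\to\PP^1$ is a Galois cover of smooth projective curves with group $G$, the points $c_0,c_\infty\in C$ lie over $0$ and $\infty$, and $\psi\colon C\to Y_{\overline E}$ is a morphism. By the surjectivity noted above, we may replace $E$ by a finite extension. So it suffices to treat one such cycle, with all the data defined over $E$.

Extend $C\to\PP^1_E$ to a projective morphism $\mathcal C\to\PP^1\times U$, where $\mathcal C$ is smooth, $G$ acts on $\mathcal C$, and $\psi$ extends to a morphism $\mathcal C\to Y$. By \eqref{descent} and (R3),
\[
\Hb(\mathcal C)_G\cong\Hb(\PP^1\times U)\cong\Hb(U).
\]
Both $c_0$ and $c_\infty$ are rational sections of $\mathcal C\to U$, so they induce the same map $\Hb(U)\to\Hb(\mathcal C)_G$. The map $\sum_g\psi_*g_*$ factors through $\Hb(\mathcal C)_G$. Its composites with $c_{0*}$ and $c_{\infty*}$ are therefore equal.
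\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rigid}]
By (R3) we may replace $X$ and $Y$ by compatible resolutions, and $Z$ by its preimage. The original general fiber is of klt type, so by (R3) its resolution still has $\CH_0\otimes\QQ=\QQ$. We must show that $f_*\colon\Hb(Y)\to\Hb(X)$ is bijective.

Choose a smooth $X$-variety $S$, generically Galois over $X$ with a group $G$ acting on it, and an $X$-morphism $s\colon S\to Y$. Since $\Hb(S)\to\Hb(X)$ is surjective, so is $f_*$.

Let $U$ be a resolution of the component of $Y\times_XS$ which dominates $X$, with projections $p\colon U\to Y$ and $q\colon U\to S$. Put $E=\CC(U)$. As a scheme, $Y_{\overline E}$ is isomorphic to a very general fiber of $f$. So any two of its closed points have the same class in $\CH_0(Y_{\overline E})_\QQ$, and Proposition~\ref{transfer} gives
\[
p_*=\frac1{|G|}\sum_{g\in G}s_*g_*q_*.
\]
Let $\alpha\in\Hb(Y)$ satisfy $f_*\alpha=0$. As $p$ is generically finite, $\alpha=p_*\beta$ for some $\beta\in\Hb(U)$. The image of $q_*\beta$ in $\Hb(S)_G\cong\Hb(X)$ is $f_*\alpha=0$. Hence $\sum_gg_*q_*\beta=0$, and the displayed formula gives $\alpha=0$.
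\end{proof}

\section{A threefold with transcendental Voisin foliation}\label{sec:foliation}

In this section we prove Proposition~\ref{Example}. The foliation in the example is linear on a family of abelian surfaces, like the characteristic foliations studied by Abugaliev \cite{Abu}.

\begin{proof}[Proof of Proposition~\ref{Example}]
Let $C$ be the genus two curve $y^2=x^6+1$. The maps
\[
(x,y)\mapsto(\zeta_3x,y),\qquad(x,y)\mapsto(1/x,y/x^3)
\]
generate an action of $S_3$, and $C/A_3\cong\PP^1$. Let $E$ be an elliptic curve, and let $A\subset E^3$ be the kernel of the sum map, with $S_3$ permuting the factors. Let $X$ be a smooth projective model of $(C\times A)/S_3$.

Both $H^{1,0}(C)$ and $H^{1,0}(A)$ are the irreducible representation of dimension two, and $H^{2,0}(A)$ is the sign representation. So, up to scale, the only invariant form of positive degree on $C\times A$ is
\[
\omega=\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2,
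\]
for suitable bases $\alpha_i$ of $H^{1,0}(C)$ and $\beta_i$ of $H^{1,0}(A)$.

Along $\{c\}\times A$, the kernel of $\omega$ is the constant line field on $A$ defined by $\alpha_1(c)\beta_1+\alpha_2(c)\beta_2=0$. Its slope is given by the canonical map of $C$, which is not constant. Only countably many slopes are tangent to elliptic curves in $A$, so for very general $c$ the leaves are not algebraic. The fibers of a cohomologically constant fibration of $X$ are tangent to $\ker\omega$, and so a general fiber is a point. The same then holds for Chow constant fibrations.

It remains to bound the support of $\CH_0(X)_\QQ$. Let $T\subset\CH_0(A)_\QQ$ be the Albanese kernel, and let $\Gamma\subset A$ be a smooth ample curve. Every 0-cycle on $A$ is the sum of a class supported on $\Gamma$ and a class $\tau\in T$. The quotient of $A$ by a transposition is the ruled surface $\mathrm{Sym}^2E$, whose Albanese kernel is zero. So $S_3$ acts on $T$ by the sign character. For $c\in C$ it follows that
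\[
\sum_{g\in S_3}g_*([c]\times\tau)=\Big(\sum_{g\in S_3}\sgn(g)[gc]\Big)\times\tau=0,
\]
because the first factor is a difference of two fibers of $C\to C/A_3\cong\PP^1$. Hence $\CH_0(C\times A)_\QQ^{S_3}$ is supported on the images of $C\times\Gamma$ under $S_3$, and $\CH_0(X)_\QQ$ is supported in dimension two.
\end{proof}

\end{document}
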